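\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\mc}{{\mathbf m,\mathbf c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\uHom}{\underline{\Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\sl Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf REPRESENTATIONS OF THE QUANTUM ALGEBRAS $U_q({\rm u}_{n,r})$\\ AT ROOTS OF UNITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
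\end{center}

\begin{abstract}
Harish-Chandra modules of $U_q({\rm u}_{n,r})$ are studied for every signature and every root of unity $q\ne\pm1$. A principal series is constructed and its irreducible members are determined. All irreducible representations are classified by explicit parameters. Each of them has finite multiplicities and is a quotient of a principal series representation. For $n+r\ge3$ and any $q\ne\pm1$ on the unit circle, every irreducible $*$-representation which is bounded, or locally finite under the compact subalgebra, is shown to be a finite dimensional highest weight module.
\end{abstract}

\section{Introduction}

The maximal compact subalgebra of the real form $U_q({\rm u}_{n,r})$ of $U_q({\rm gl}_{n+r})$ is generated by a part of the Chevalley generators. One can therefore speak of its Harish-Chandra modules. For $r=1$ and $q>0$ they were studied by Groza, Iorgov and Klimyk \cite{GIK}, who constructed the principal series by Gel'fand--Tsetlin formulas, listed its irreducible constituents, and selected the $*$-representations among them. The completeness of the list, an analogue of Harish-Chandra's subquotient theorem, was announced there without proof. In higher rank, degenerate and spherical principal series for real $q$ were constructed in \cite{V,BSV}.

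At a root of unity the denominators in the formulas of \cite{GIK} vanish, and representations of the compact subalgebra are no longer completely reducible. The closest work known to us in this range concerns the finite dimensional modules of De Concini and Kac \cite{DK}, the unitary highest weight modules of Steinacker \cite{St}, and the Harish-Chandra bimodules of Vu \cite{Vu}, which correspond to complex groups.

We solve the classification problem of \cite{GIK}, including completeness, at all roots of unity $q\neq\pm1$ and for all signatures $(n,r)$. The order of $q$ may be even or small. Theorem 1 describes the principal series and gives its irreducibility criterion. Theorem 2, the main result, lists all irreducible representations and shows that they are quotients of the principal series. Finiteness of multiplicities, a hypothesis in \cite{GIK}, is here a conclusion. For $r=1$ the answer differs from that for $q>0$: every infinite dimensional irreducible representation is a full principal series representation.

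The $*$-representations are treated on the whole unit circle. By Theorem 3, for $n+r\ge3$ the infinite dimensional series of \cite{GIK} have no counterpart there. If $q\ne\pm{\rm i}$, only finitely many irreducible $*$-representations remain, up to a twist by the centre.

Our method is to pass, by the quantum Frobenius map, to equivariant modules on a space of pairs of matrices. The idea of this passage is due to Arkhipov and Gaitsgory \cite{AG}, and we handle the signs at even orders by using even generators, as in \cite{LTV}. A braid automorphism then reduces the problem over each closed orbit to highest weight theory for the subalgebra ${\rm gl}_{n-r}\oplus{\rm gl}_2^{\,r}$. The irreducibility proof combines the reflection argument of \cite{DK} with Mathieu's twisted localization \cite{M}, which was used for quantum groups in \cite{P}.

Two questions are left aside. We do not compute the composition multiplicities of the reducible principal series, and we do not decide which members of the finite list in Theorem 3 are unitarizable.

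\section{The quantum algebra $U_q({\rm gl}_N)$}

Let $n\ge r\ge1$, $N=n+r$, and let $\Lambda=\Z^N$ have the basis $\varepsilon_j$. Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. The roots of $K=GL_n\times GL_r$ are called compact, and $\fk$ is the Lie algebra of $K$.

Over $\C(v)$ the quantum algebra of ${\rm gl}_N$ has the usual generators $e_i,f_i,k_j^{\pm1}$. We write $\kappa_\beta=\prod_jk_j^{\beta_j}$ and $\kappa_i=\kappa_{\alpha_i}$. Take the subalgebra which the generators produce over $\mathcal A=\C[v^{\pm1},(v-v^{-1})^{-1}]$, and let $U$ be its specialization at $v=q$. For $q^4\ne1$ this is the algebra with the relations (1)--(6) of \cite{GIK}. Omitting $e_n,f_n$ we get the subalgebra $U(\fk)$. We fix $\log q$ and put $[c]=(q^c-q^{-c})/(q-q^{-1})$. A \emph{weight module} is a $\Lambda$-graded module with $k_j=q^{\lambda_j}$ on the weight $\lambda$. Submodules and homomorphisms of weight modules are always graded.

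We follow the conventions of \cite{J}. Thus $\Delta e_i=e_i\otimes1+\kappa_i\otimes e_i$ and $\Delta f_i=f_i\otimes\kappa_i^{-1}+1\otimes f_i$. Lusztig's automorphisms, denoted here by $\theta_i$ and $\theta_w$, satisfy
\begin{equation}\label{braid}
\theta_i^{-1}e_j=e_je_i-v^{-1}e_ie_j,\qquad \theta_i^{-1}f_j=f_if_j-vf_jf_i\qquad(|i-j|=1),
\end{equation}
and $\theta_we_i=e_j$, $\theta_wf_i=f_j$ whenever $w\alpha_i=\alpha_j$. In type $A$ these automorphisms, the PBW bases and the Levendorskii--Soibelman straightening relations are defined over $\mathcal A$. For divided powers and $|i-j|=1$ we have
\begin{equation}\label{comm}
\begin{aligned}
e_je_i^{(m)}&=v^me_i^{(m)}e_j-v\,e_i^{(m-1)}(e_ie_j-v^{-1}e_je_i),\\
e_i^{(m)}f_i&=f_ie_i^{(m)}+e_i^{(m-1)}\,\frac{v^{m-1}\kappa_i-v^{1-m}\kappa_i^{-1}}{v-v^{-1}},
\end{aligned}
\end{equation}
together with the formulas obtained by $e\leftrightarrow f$, $k\mapsto k^{-1}$.

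Write a positive noncompact root as $\beta=\alpha_n+\alpha_{i_1}+\dots+\alpha_{i_t}$, all partial sums being roots, and put
\begin{equation}\label{ab}
\begin{aligned}
a_\beta&=\ad(e_{i_t}\cdots e_{i_1})\,e_n=\theta_{i_t}\cdots\theta_{i_1}(e_n),\\
b_\beta&=\ad(f_{i_t}\cdots f_{i_1})(f_n\kappa_n)=\theta_{i_t}^{-1}\cdots\theta_{i_1}^{-1}(f_n\kappa_n).
\end{aligned}
\end{equation}
Each of the two families spans a minuscule module under the adjoint action of the compact subalgebra. The ordered monomials in the $b_\beta$ and $a_\beta$ form a basis of $U$ as a right $U(\fk)$-module.

From now until the end of Section 7, $q^2$ has finite order $\ell\ge2$. Call a weight vector of $U$ \emph{quasi-central} if it commutes or anticommutes with each generator. The $\theta_i$ preserve this property. By \eqref{comm}, the $\ell$-th powers of all root vectors are therefore quasi-central.

\section{Definition of representations of $U_q({\rm u}_{n,r})$}

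Let $G$ stand for one of the three standard Levi subgroups
\[
S=(\C^\times)^N\ \subset\ H=GL_{n-r}\times(\C^\times)^{2r}\ \subset\ K .
\]
A \emph{$G_q$-module} means a locally finite weight module over Lusztig's divided power algebra of $G$. In the idempotented form of the quantum algebra of ${\rm gl}_N$, take the $\mathcal A$-subalgebra generated by all $1_\lambda,e_i1_\lambda,f_i1_\lambda$ and by the divided powers belonging to $G$. Denote its specialization at $v=q$ by $U^G$. Let $\bu$ be the graded small quantum group of $K$, that is, the idempotented $U(\fk)$ modulo the $\ell$-th powers of its root vectors.

Let $\cC_G$ be the category of unital $U^G$-modules which are $G_q$-modules and on which $U(\fk)$ acts through $\bu$. For $G=K$ the last condition is automatic. \emph{By a representation of $U_q({\rm u}_{n,r})$ we mean an object of $\cC_K$.} So a representation is a weight $U$-module on which the action of the compact subalgebra is integrated to $K_q$. If $q$ is not a root of unity, the same definition gives the modules of \cite[Section 4]{GIK} with integral weights, without the assumption of finite multiplicities.

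The substitution $v\mapsto-v$, $e_i1_\lambda\mapsto(-1)^{\lambda_i}e_i1_\lambda$, $f_i1_\lambda\mapsto(-1)^{\lambda_{i+1}}f_i1_\lambda$ preserves the relations and these integral forms. The categories for $q$ and $-q$ are thus the same. Changing the sign of $q$ if $\ell$ is odd and $q^\ell=-1$, we assume until the end of Section 7 that
\begin{equation}\label{sign}
q^{\ell^2}=1 .
\end{equation}

By \eqref{comm}, divided powers can be moved to either side of elements of $U$. Hence, if a Levi subalgebra $\fl$ contains the Lie algebra of $G$, a PBW basis of $U$ over $U(\fl)$ is also a basis of $U^G$ over the corresponding algebra $U^G(\fl)$. In particular, $U\otimes_{U(\fl)}W$ is a $U^G$-module for every $U^G(\fl)$-module $W$.

We use two known facts, valid for all $\ell$.

(F1) Under \eqref{sign}, the Frobenius pullback $E\mapsto E^{[1]}$ is a tensor equivalence from rational $G$-modules to $G_q$-modules with weights in $\ell\Lambda$. The Chevalley generators correspond to $e_i^{(\ell)},f_i^{(\ell)}$, and $E^{[1]}$ is a $U^G$-module killed by all $e_i,f_i$ \cite[Ch.~35]{L}.

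(F2) The Steinberg module ${\rm St}$ of $K_q$ is projective over $\bu$. Every simple $K_q$-module has a finite dimensional projective cover, which is projective over $\bu$ \cite{APW,N}.

For $\nu\in\Lambda$ and $V\in\cC_S$, we call $V\langle\nu\rangle=\C_\nu^{[1]}\otimes V$ a \emph{shift} of $V$. The shift adds $\ell\nu$ to the weights and does not change the operators $f_i$ and $\kappa_i^{-1}e_i$.

\section{Reduction to equivariant modules}

For $V',V\in\cC_G$ put
\[
\uHom(V',V)=\bigoplus_\nu\Hom_{\cC_S}(V'\langle\nu\rangle,V).
\]
This is the span of the linear maps of weight in $\ell\Lambda$ which commute with all $f_i$ and $\kappa_i^{-1}e_i$. In terms of the Hopf algebra action on linear maps, these are the vectors of weight in $\ell\Lambda$ killed by all $e_i,f_i$. By \eqref{comm} they form a $U^G$-submodule. Composition of maps is equivariant.

Choose a finite dimensional $K_q$-module $P_0$ with highest weight vectors in every class of $\Lambda/\ell\Lambda$, and put $P={\rm St}^*\otimes{\rm St}\otimes P_0$. By (F2), $P$ is projective over $\bu$. If $L$ is a composition factor of $P_0$ over $\bu$, then ${\rm St}^*\otimes{\rm St}\otimes L$ is a summand of $P$ which maps onto $L$. So every simple $\bu$-module is a quotient of a shift of $P$. Define
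\[
\cP=U\otimes_{U(\fk)}P,\qquad \cB=\uHom(\cP,\cP),\qquad F(V)=\uHom(\cP,V).
\]
The monomial basis in the elements \eqref{ab} shows that $\cP\in\cC_K$. Restriction to $P$ embeds $F(V)$ into $V\otimes P^*$. Therefore $F(V)$ is locally finite, and by (F1) it is a rational $G$-module. In particular, $K$ acts rationally on the algebra $\cB$.

\begin{proposition}
The functor $F$ is an equivalence from $\cC_G$ to the category of $G$-equivariant right $\cB$-modules. It commutes with restriction from $K$ to $H$ and to $S$.
\end{proposition}

\begin{proof}
We have $\Hom_{\cC_S}(\cP,V)=\Hom_\bu(P,V)$. Thus the shifts of $\cP$ are finitely generated projective generators of $\cC_S$, and for $G=S$ the assertion is the graded Morita theorem. For general $G$, an equivariant module $Y$ gives the object $Y^{[1]}\otimes_\cB\cP$ of $\cC_G$. The canonical maps $F(V)^{[1]}\otimes_\cB\cP\to V$ and $Y\to F(Y^{[1]}\otimes_\cB\cP)$ are equivariant, and they are bijective by the case $G=S$.
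\end{proof}

Let $\fp$ be the space of pairs of linear maps $A:\C^r\to\C^n$, $B:\C^n\to\C^r$, with the natural action of $K$.

\begin{proposition}
The elements $a_\beta^\ell,b_\beta^\ell$ lie in the centre of $\cB$. Up to signs they are the images of the matrix entries under a $K$-equivariant homomorphism $\C[\fp]\to\cB$, for which
\begin{equation}\label{trace}
{\rm tr}\,BA\mapsto\sum_\beta(-1)^{{\rm ht}\,\beta-r}\,b_\beta^\ell a_\beta^\ell .
\end{equation}
Their action on $F(V)$ is induced by their action on $V$. Both $\cP$ and $\cB$ are finitely generated $\C[\fp]$-modules.
\end{proposition}

\begin{proof}
By \eqref{comm}, $e_n^\ell$ and $(f_n\kappa_n)^\ell$ commute with all $f_i$ and $\kappa_i^{-1}e_i$. They are a lowest and a highest weight vector of the $K$-module $\cB$, of weights $\alpha_n$ and $-\alpha_n$. If $\alpha_i$ is compact and $\beta+\alpha_i$ is a root, then $a_\beta,a_{\beta+\alpha_i}$ span a doublet for the $i$-th subalgebra ${\rm sl}_2$, and so do $b_\beta,b_{\beta+\alpha_i}$. The coproduct gives
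\[
\ad(e_i^{(\ell)})\,a_\beta^\ell=a_{\beta+\alpha_i}^\ell,\qquad \ad(f_i^{(\ell)})\,b_\beta^\ell=b_{\beta+\alpha_i}^\ell .
\]
So the two families are weight bases of mutually dual minuscule submodules of $\cB$, and the sum in \eqref{trace} is invariant.

Each of these elements is a polynomial in the $f_i$ and $\kappa_i^{-1}e_i$, multiplied by $\kappa_\beta^\ell$. By \eqref{sign} it commutes with every element of every $\uHom(V',V)$. This proves centrality and the assertion about $F(V)$. Finally, $\cP$ is generated over $\C[\fp]$ by $P$ multiplied by the monomials with exponents less than $\ell$, and $\cB$ is a submodule of $\cP\otimes P^*$.
\end{proof}

We say that $V$ \emph{lies over} a closed orbit in $\fp$ if the ideal of the orbit annihilates $V$. For $\chi\in\fp$ let $G^\chi$ be its stabilizer and let $\cB_\chi$ be the fibre of $\cB$, a finite dimensional algebra.

\begin{proposition}
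Every irreducible object of $\cC_G$ lies over a unique closed orbit $G\chi$. Suppose that $G^\chi$ is a product of general linear groups. Then each simple $\cB_\chi$-module $Y$ admits a $G^\chi$-equivariant structure. When these structures are fixed, the formula
\[
F(V)=\Ind_{G^\chi}^G(Y\otimes\rho)
\]
gives a bijection between the irreducible objects over $G\chi$ and the pairs $(Y,\rho)$, where $\rho$ is an irreducible rational representation of $G^\chi$.
\end{proposition}

\begin{proof}
If $V$ is irreducible, $F(V)$ is finitely generated over $\cB$, hence over $\C[\fp]$. Its support is closed and invariant, so it contains a closed orbit. If $I$ is the ideal of this orbit, then $F(V)I\ne F(V)$ by Nakayama's lemma. Hence $F(V)I=0$.

Taking the fibre at $\chi$ identifies the equivariant modules killed by $I$ with the $G^\chi$-equivariant $\cB_\chi$-modules, and induction is the inverse functor. The radical of $\cB_\chi$ is invariant and nilpotent, so it kills every simple equivariant module. The connected group $G^\chi$ preserves each simple factor of the semisimple quotient and acts on it through a homomorphism to $PGL(Y)$. For a product of general linear groups this homomorphism lifts to $GL(Y)$. The equivariant modules over that factor are then exactly the $Y\otimes E$, with $E$ a rational $G^\chi$-module.
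\end{proof}

\section{Modules over the closed orbits}

Put $\gamma_i=\varepsilon_{n-r+i}-\varepsilon_{n+i}$ for $1\le i\le r$. These roots all have height $r$. Define the \emph{degree} of a weight linearly by
\[
\deg\varepsilon_j=0\quad(j\le n-r),\qquad \deg\varepsilon_{n-r+i}=\deg\varepsilon_{n+i}=-i .
\]
The roots of degree zero are those of $H$ and the $\pm\gamma_i$. They define $\fl={\rm gl}_{n-r}\oplus{\rm gl}_2^{\,r}$. Let $w$ be the permutation with the successive values
\[
1,\dots,n-r;\quad n-r+1,\ n+1;\quad n-r+2,\ n+2;\quad\dots;\quad n,\ N .
\]
With respect to the generators $\theta_we_j,\theta_wf_j$, the subalgebra $\fl$ is a standard Levi subalgebra. We define $U(\fl)$ by these generators. Its first factor is the usual one, and we denote the generators of the other factors by $e_{\gamma_i},f_{\gamma_i}$. The remaining $\theta_we_j$ have positive degree.

If the degrees of a weight module are bounded above, its part of highest degree is called its \emph{top}. By the triangular decomposition, taking the top is a bijection from such irreducible $U$-modules to the irreducible weight $U(\fl)$-modules. Denote the inverse by $W\mapsto L(W)$. A quasi-central element of nonzero degree kills $L(W)$, since its kernel and image are submodules, and either the kernel contains the top or the image misses it.

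We recall the weight modules of $U_q({\rm gl}_2)$. On an irreducible one, the Casimir element determines an unordered pair $\{x,y\}$ such that, on the weight $(\lambda_1,\lambda_2)$,
\begin{equation}\label{cas}
xy=q^{2\lambda_1+2\lambda_2+2},\qquad f\kappa e=-q(q-q^{-1})^{-2}(1-q^{-2\lambda_2}x)(1-q^{-2\lambda_2}y).
\end{equation}
Multiplying over $\ell$ consecutive weights, we get
\begin{equation}\label{tau}
(f\kappa)^\ell e^\ell=(-q)^\ell(q-q^{-1})^{-2\ell}\,\tau,\qquad \tau=(1-x^\ell)(1-y^\ell).
\end{equation}
For $c,c'\in\C$ with $c+c'\in\Z$, let $D(c,c')$ have the basis $\xi_m$, $m\in\Z$, of weights $(m,c+c'-m)$, with
\[
e\xi_m=[c-m]\,\xi_{m+1},\qquad f\xi_m=[m-c']\,\xi_{m-1}.
\]
Here $x=q^{2c+2}$ and $y=q^{2c'}$. The irreducible modules with $\tau\ne0$ are the $D(c,c')$ with $x^\ell\ne1$, and they are classified by $c+c'$ and $\{x,y\}$. Up to shifts they are classified by $\{x,y\}$ alone.

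The irreducible modules with $e^\ell=f^\ell=0$ are classified by their highest weights $\lambda\in\Z^2$. If $\tau=0$, then $e^\ell=f^\ell=0$ on $D(c,c')$, which has infinite length. The module of highest weight $\lambda$ is the quotient of $D(\lambda_2-1,\lambda_1+1)$ by the span of the $\xi_m$ with $m>\lambda_1$ or $m\le\lambda_1-d$, where $1\le d\le\ell$ and $d\equiv\lambda_1-\lambda_2+1\pmod\ell$.

\begin{lemma}
On the top of any weight module with degrees bounded above, $a_{\gamma_i}=(-q)^{r-1}e_{\gamma_i}$ and $b_{\gamma_i}=f_{\gamma_i}\kappa_{\gamma_i}$.
\end{lemma}

\begin{proof}
Write $\gamma_i=w\alpha_j=\alpha_n+\alpha_{i_1}+\dots+\alpha_{i_{r-1}}$ as in \eqref{ab}, and put $w_1=s_{i_1}\cdots s_{i_{r-1}}$. The permutation $w^{-1}$ keeps the compact positive roots positive, so $\theta_{w_1w}=\theta_{w_1}\theta_w$. Since $w_1w\alpha_j=\alpha_n$, we obtain $e_{\gamma_i}=\theta_{w_1}^{-1}e_n$ and $f_{\gamma_i}=\theta_{w_1}^{-1}f_n$. This gives the second formula. The elements $e_{i_1},\dots,e_{i_{r-1}}$ have degree $1$ and kill the top. Expanding the iterated brackets \eqref{ab} and \eqref{braid}, we see that on the top $a_{\gamma_i}$ acts as $e_{i_{r-1}}\cdots e_{i_1}e_n$, and $e_{\gamma_i}$ acts as $(-q)^{1-r}$ times this product.
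\end{proof}

For $\tau=(\tau_1,\dots,\tau_r)\in\C^r$, define $O_\tau\subset\fp$ by the equations
\[
b_{\gamma_i}^\ell a_{\gamma_i}^\ell=(-q)^{\ell r}(q-q^{-1})^{-2\ell}\,\tau_i\qquad\mbox{for those $i$ with }\tau_i\ne0,
\]
all coordinates not occurring here being zero. This set is a closed orbit of both $S$ and $H$. By \eqref{trace}, the eigenvalues of $BA$ on it are the $\tau_i$ multiplied by one nonzero constant.

A closed $K$-orbit in $\fp$ is a semisimple representation of the cyclic quiver with two vertices. The simple representations of this quiver have dimension vectors $(1,0)$, $(0,1)$ and $(1,1)$. So the closed $K$-orbits are the sets $KO_\tau$, with $\tau$ taken up to permutation. Fix $\chi\in O_\tau$ and denote its stabilizers by $S_\tau\subset H_\tau\subset K_\tau$. If $\tau$ has $s$ nonzero entries, whose distinct values occur $n_1,n_2,\dots$ times, then
\begin{equation}\label{stab}
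K_\tau\cong GL_{n-s}\times GL_{r-s}\times GL_{n_1}\times GL_{n_2}\times\cdots .
\end{equation}
Also $H_\tau\cong GL_{n-r}\times(\C^\times)^{2r-s}$, and $S_\tau$ is a torus. Proposition 3 applies to all three groups.

\begin{proposition}
The irreducible objects of $\cC_S$ over $O_\tau$ are the modules $L(W_0\boxtimes D_1\boxtimes\dots\boxtimes D_r)$ with irreducible factors of the following kind. The factor $W_0$, and each $D_i$ with $\tau_i=0$, is a highest weight module. Each $D_i$ with $\tau_i\ne0$ is a module $D(c_i,c_i')$ whose invariant \eqref{tau} is $\tau_i$.
\end{proposition}

\begin{proof}
A finitely generated object of $\cC_S$ is a quotient of a finite sum of shifts of $\cP$, so it is finitely generated over $\C[\fp]$. If it lies over $O_\tau$, all coordinates of nonzero degree kill it, and it has only finitely many degrees. An irreducible object over $O_\tau$ is therefore some $L(W)$, and $W$ is an outer tensor product of irreducible factors. The first factor is a module over a small quantum group, so it has a highest weight. The other factors are identified by Lemma 1 and \eqref{tau}.

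Conversely, let $W$ be as stated. The $\ell$-th powers of root vectors of nonzero degree kill $L(W)$. The $\ell$-th powers of the root vectors of $H$ and the remaining equations of $O_\tau$ vanish on the top. Their kernels are submodules, so they vanish everywhere.
\end{proof}

\section{The principal series}

In this section root vectors are formed from the generators $\theta_we_j,\theta_wf_j$. Choose a reduced word for the longest element of the Weyl group whose first roots $\beta_1,\dots,\beta_d$ are the roots of positive degree. The corresponding $f_{\beta_j}$ generate a subalgebra $\mathcal N$ with a PBW basis. For a weight $U(\fl)$-module $W$ of a single degree, let $M(W)=\mathcal N\otimes W$ be the parabolic Verma module with top $W$. Put
\[
M'(W)=\sum_jf_{\beta_j}^\ell M(W),\qquad Z(W)=M(W)/M'(W).
\]
The submodule $M'(W)$ is spanned by the monomials having an exponent at least $\ell$. So $Z$ is an exact functor, and
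\begin{equation}\label{char}
\ch Z(W)=\Theta\,\ch W,\qquad \Theta=\prod_{j=1}^d\bigl(1+{\rm e}^{-\beta_j}+\dots+{\rm e}^{-(\ell-1)\beta_j}\bigr).
\end{equation}
In the next two lemmas we also allow weights in a coset of $\Lambda$ in $\C^N$.

\begin{lemma}
Let $W$ be irreducible with highest weight $\mu\in\C^N$, and suppose that $q^{2\ell(\mu,\beta_j)}\ne1$ for all $j$. Then $Z(W)=L(W)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be the highest vector of $L(W)$ and put $\xi_j=f_{\beta_j}^{\ell-1}\xi_{j-1}$. We claim that $\xi_j\ne0$, and that $\xi_j$ is a highest vector for the generators transformed by the first $j$ letters of the reduced word. Assume this for $j-1$. Then $\beta_j$ is a simple root for the current generators. If $\mu'\in\mu+\Lambda$ is the weight of $\xi_{j-1}$, we have
\[
e_{\beta_j}^{\ell-1}\xi_j=\prod_{m=1}^{\ell-1}[m]\,[(\mu',\beta_j)-m+1]\;\xi_{j-1}\ne0 .
\]
One of the next raising generators is $f_{\beta_j}$ up to a Cartan factor, and it kills $\xi_j$ because $f_{\beta_j}^\ell=0$ on $L(W)$. The others send $\xi_j$ to weights which do not occur in a module of highest weight $\mu'$. The claim follows.

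The module $W$ is finite dimensional. The lowest degree part of $Z(W)$ has the character of $W$ twisted by a one-dimensional $U(\fl)$-module, so it is irreducible. Since $\xi_d\ne0$, it embeds into $L(W)$. By the straightening relations, $\mathcal N/(f_{\beta_1}^\ell,\dots,f_{\beta_d}^\ell)$ has a filtration whose graded algebra is a truncated skew polynomial algebra. Its socle is thus spanned by $\prod_jf_{\beta_j}^{\ell-1}$. As $Z(W)$ is free over this algebra, every nonzero submodule meets the lowest degree part. Hence $Z(W)\to L(W)$ is injective.
\end{proof}

Call $\tau$ \emph{regular} if its entries are distinct and nonzero.

\begin{lemma}
If $\tau$ is regular and $W=W_0\boxtimes D_1\boxtimes\dots\boxtimes D_r$ is as in Proposition 4, then $Z(W)=L(W)$.
\end{lemma}

\begin{proof}
The quasi-central element $f_{\gamma_i}^\ell e_{\gamma_i}^\ell$ is nonzero on $W$, so $f=f_{\gamma_i}$ is bijective on $L(W)$. By \eqref{comm}, for each generator $z$ the element $f^mzf^{-m}$ of the Ore localization over $\mathcal A$ is a Laurent polynomial in $v^m$. The relations among these elements hold for all positive integers $m$, hence identically in $v^m$. Replacing $v$ by $q$ and $v^m$ by $q^{c_i}$, we obtain a new action of $U$ on $L(W)$. It translates the weights by $c_i\gamma_i$ and preserves the degrees. It also preserves $f$, the pair $\{x_i,y_i\}$, and the action of the other factors of $U(\fl)$.

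Let $L'$ be the result of doing this for every $i$. The vector $\xi_0\in D_i$ now has weight $(c_i,c_i')$, and \eqref{cas} shows that $e_{\gamma_i}$ kills it. So the top of $L'$ contains the product $W'$ of $W_0$ with the Verma modules of highest weights $(c_i,c_i')$.

Let $W''$ be a composition factor of $W'$, of highest weight $\mu$. The numbers $q^{2\ell\mu_j}$ equal $1$ on the first block of $\fl$, and $x_i^{\ell},x_i^{-\ell}$ on the block of $\gamma_i$. Since $\tau_i=2-x_i^\ell-x_i^{-\ell}$, regularity means that different blocks have no such number in common. Lemma 2 therefore applies to $W''$. Each occurrence of $W''$ in the top gives an occurrence of $L(W'')$ in $L'$. Hence $\ch L'\ge\Theta\,\ch W'$ coefficientwise.

At weights sufficiently far in the direction $-\sum_i\gamma_i$, the right hand side agrees with the translate of $\Theta\,\ch W$. So $L(W)$ has there the same weight multiplicities as $Z(W)$, of which it is a quotient. Both characters are invariant under translation by the $\gamma_i$, and therefore they coincide.
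\end{proof}

Let $\sigma_{\mathbf m}$ be the simple module of highest weight $\mathbf m=(m_1\ge\dots\ge m_{n-r})$ over Lusztig's algebra of $GL_{n-r}$. Let $\mathbf c=(c_1,c_1',\dots,c_r,c_r')$ be arbitrary subject to $c_i+c_i'\in\Z$. It determines pairs $\{x_i,y_i\}$ and a vector $\tau$. Put
\[
W_\mc=\sigma_{\mathbf m}\boxtimes D(c_1,c_1')\boxtimes\dots\boxtimes D(c_r,c_r'),\qquad Z_\mc=Z(W_\mc).
\]

\begin{proposition}
The module $Z_\mc$ is an object of $\cC_H$ lying over $O_\tau$. It is irreducible if $\tau$ is regular.
\end{proposition}

\begin{proof}
The divided powers of $H$ have degree zero and can be moved past $U$. By Section 3, $M=M(W_\mc)$ is thus a $U^H$-module. It is locally finite under $H_q$, since fixing the last $2r$ coordinates of the weight leaves a finite dimensional subspace.

Suppose first that $\tau$ is regular. Apply Lemma 3 to the composition factors of $\sigma_{\mathbf m}$ over the small quantum group. It follows that every nonzero $U$-submodule of $Z_\mc$ meets the top. So $M'=M'(W_\mc)$ is the largest $U$-submodule of $M$ which misses the top. Consequently $M'$ is stable under the divided powers of $H$, and every quasi-central element of nonzero degree maps $M$ into $M'$. The top is irreducible over $U^H(\fl)$ and generates, so $Z_\mc$ is irreducible over $U^H$.

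Now fix $\mathbf m$ and the integers $c_i+c_i'$. The vector spaces $M'\subset M$ do not depend on $\mathbf c$, and all matrix elements are Laurent polynomials in the $q^{c_i}$. The two properties of $M'$ just deduced therefore hold for every $\mathbf c$, by continuity. They show that $Z_\mc\in\cC_H$. Together with Lemma 1 and \eqref{tau}, they show that it lies over $O_\tau$.
\end{proof}

By Proposition 1, induction of rational modules gives a functor $\Ind_H^K:\cC_H\to\cC_K$, right adjoint to restriction. It is exact and faithful because $H$ is reductive. We define the \emph{principal series} by
\[
T_\mc=\Ind_H^KZ_\mc .
\]
Let $\Psi$ be the set of compact roots of positive degree, and put $\delta=(\ell-1)\sum_{\beta\in\Psi}\beta$.

\begin{theorem}
{\rm(a)} As a $K_q$-module, $T_\mc$ has the same finite composition multiplicities as $\Ind_{H_q}^{K_q}(W_\mc\otimes\C_{-\delta})$.

{\rm(b)} The representation $T_\mc$ is irreducible if and only if the numbers $\tau_1,\dots,\tau_r$ are distinct and nonzero. Otherwise it has infinite length.

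{\rm(c)} Two irreducible representations $T_\mc$ with the same $\tau$ are equivalent if and only if they have the same $\mathbf m$, the same sums $c_i+c_i'$ and the same pairs $\{x_i,y_i\}$.
\end{theorem}

\begin{proof}
(a) Let $Q$ be the projective cover of a simple $K_q$-module. Let $\bu_H$ be the algebra generated by $\bu$ and the divided powers of $H$. By adjunction,
\[
\Hom_{K_q}(Q,T_\mc)=\Hom_{\cC_H}(U\otimes_{U(\fk)}Q,Z_\mc)=\Hom_{\bu_H}(Q,Z_\mc).
\]
The functor $\Hom_{\bu_H}(Q,\cdot)$ is exact by (F1), (F2) and the reductivity of $H$. The characters of simple $\bu_H$-modules are unitriangular. The module $Z_\mc$ has finite dimensional weight spaces, and only finitely many of its weights lie above a given one in the compact dominance order. So the dimension of the last space depends only on $\ch Z_\mc$.

Modulo the $\gamma_i$, the noncompact roots of positive degree form the same multiset as $\Psi$, and $\ch W_\mc$ is invariant under the $\gamma_i$. Thus \eqref{char} becomes
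\[
\ch Z_\mc={\rm e}^{-\delta}\,\ch W_\mc\prod_{\beta\in\Psi\cup-\Psi}\bigl(1+{\rm e}^{\beta}+\dots+{\rm e}^{(\ell-1)\beta}\bigr).
\]
By the PBW theorem, this is the character of the module coinduced from $W_\mc\otimes\C_{-\delta}$ to $\bu_H$. The required multiplicity is therefore $\dim\Hom_{H_q}(Q,W_\mc\otimes\C_{-\delta})$, as asserted.

(b), (c) If $\tau$ is regular, then $H_\tau=K_\tau$. Taking fibres at $\chi$ shows that $\Ind_H^K$ is an equivalence between the objects over $O_\tau$ and those over $KO_\tau$. So $T_\mc$ is irreducible by Proposition 5, and its class is determined by, and determines, that of the top $W_\mc$.

If some $\tau_i=0$, then $W_\mc$ has infinite length. The functor $Z$ carries its submodules to subobjects of $Z_\mc$ in $\cC_H$, so $T_\mc$ has infinite length too. If $\tau_i=\tau_j\ne0$ with $i\ne j$, then $\dim K_\tau>\dim H_\tau$. An irreducible subquotient of $Z_\mc$, with fibre $Y\otimes\rho'$, then induces to an object with fibre $Y\otimes\Ind_{H_\tau}^{K_\tau}\rho'$, which has infinite length.
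\end{proof}

As a module over the torus of $GL_2$, $D(c,c')$ is induced from a character of the centre. So the module in (a) is induced from an irreducible representation of the quantum analogue of $GL_{n-r}\times(\C^\times)^r$, just as for the classical minimal principal series. For $r=1$, assertion (a) takes the place of the betweenness rule (16) of \cite{GIK}.

\section{Irreducible representations of $U_q({\rm u}_{n,r})$}

Fix a total order on the set $\C$. A \emph{parameter} consists of the following data:
\begin{itemize}
\item[(i)] an integer $0\le s\le r$ and a sequence of unordered pairs $\{x_1,y_1\},\dots,\{x_s,y_s\}$ of complex numbers, with $x_i=y_i$ allowed, such that $(x_iy_i)^\ell=1$ and the numbers $\tau_i=(1-x_i^\ell)(1-y_i^\ell)$ are nonzero and nondecreasing;
\item[(ii)] an element of $(\Z/\ell\Z)^{N-2s}$;
\item[(iii)] an irreducible rational representation $\rho$ of the group \eqref{stab}, where $\tau=(\tau_1,\dots,\tau_s,0,\dots,0)$.
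\end{itemize}

\begin{theorem}
Let $q^2$ be a root of unity of any order $\ell\ge2$, and let $n\ge r\ge1$.

{\rm(a)} The equivalence classes of irreducible representations of $U_q({\rm u}_{n,r})$ are in bijection with the parameters.

{\rm(b)} In an irreducible representation each simple $K_q$-module has finite multiplicity. The representation is finite dimensional if and only if $s=0$.

{\rm(c)} Every irreducible representation is a quotient of some $T_\mc$.
\end{theorem}

\begin{proof}
(a) Each closed $K$-orbit is $KO_\tau$ for exactly one $\tau$ ordered as above. By Proposition 3, the irreducible representations over it correspond to the pairs $(Y,\rho)$, where $Y$ is a simple $\cB_\chi$-module and $\rho$ is as in (iii).

To find the modules $Y$, apply the same proposition to $S$. The irreducible objects of $\cC_S$ over $O_\tau$ correspond to the pairs formed by $Y$ and a character of $S_\tau$. Shifts preserve $Y$ and act transitively on the characters. So the modules $Y$ correspond to the modules of Proposition 4 taken up to shifts. Shifts act independently on the factors of the top. Up to shifts, the first $s$ factors $D_i$ are classified by the pairs in (i). The remaining factors are classified by their highest weights modulo $\ell$. These have $(n-r)+2(r-s)=N-2s$ coordinates, which gives (ii).

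(b) For a finite dimensional rational $K$-module $E$ we have
\[
\Hom_{K_q}(E^{[1]}\otimes P,V)=\Hom_K(E,F(V))=\Hom_{K_\tau}(E,Y\otimes\rho),
\]
a finite dimensional space. By (F1), the choice of $P$ and the reductivity of $K$, the modules $E^{[1]}\otimes P$ are projective generators among $K_q$-modules. Hence all multiplicities are finite. If $s=0$, then $V$ is a finitely generated $\C[\fp]$-module supported at the origin, so it is finite dimensional. If $s>0$, then $F(V)\subset V\otimes P^*$ is infinite dimensional.

(c) Let $V$ correspond to $(Y,\rho)$, and take an irreducible $H_\tau$-submodule $\rho'$ of $\rho$. The pair $(Y,\rho')$ defines an irreducible object $V'$ of $\cC_H$ over $O_\tau$. Since $\rho$ is a direct summand of $\Ind_{H_\tau}^{K_\tau}\rho'$, the representation $V$ is a direct summand of $\Ind_H^KV'$.

The module $V'$ is finitely generated over $U$. As in the proof of Proposition 4, it has finitely many degrees. Its top is irreducible over $U^H(\fl)$, so it equals $\sigma_{\mathbf m}\boxtimes D_1\boxtimes\dots\boxtimes D_r$ with the $D_i$ as in that proposition. By Section 5 each $D_i$ is a quotient of some $D(c_i,c_i')$. We obtain a surjection $M(W_\mc)\to V'$. The image of $M'(W_\mc)$ is a subobject missing the top, hence zero. Thus $Z_\mc$ maps onto $V'$, and by exactness $T_\mc$ maps onto $V$.
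\end{proof}

The bijection in (a) uses a choice of equivariant structure on each $Y$. A different choice tensors $\rho$ with a character. For the algebra considered in \cite{GIK} the list can be written without choices.

\begin{corollary}
At a root of unity, the irreducible representations of $U_q({\rm u}_{n,1})$ are the following.

{\rm(a)} The representations $T_{\mathbf m,c,c'}$ with $q^{2\ell c}\ne1$. They are infinite dimensional, and $\mathbf m$, $c+c'$ and $\{q^{2c+2},q^{2c'}\}$ form a complete set of invariants.

{\rm(b)} One finite dimensional representation for each highest weight $\lambda\in\Z^{n+1}$ with $\lambda_1\ge\dots\ge\lambda_n$ and arbitrary $\lambda_{n+1}$.
\end{corollary}

\begin{proof}
The case $s=1$ gives (a), by Theorems 1 and 2(c). A finite dimensional irreducible representation is determined by its highest weight, which is dominant for $K$. Conversely, if $\lambda$ is as in (b), then $\lambda-\ell m\varepsilon_{n+1}$ is dominant for ${\rm gl}_{n+1}$ when $m$ is large. Tensor the Weyl module of this weight with the pullback of the character $m\varepsilon_{n+1}$ of $K$. The result has a composition factor of highest weight $\lambda$.
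\end{proof}

\section{Irreducible $*$-representations}

Now let $q={\rm e}^{{\rm i}\eta}$ with $0<|\eta|<\pi$, and put $p=\pi/|\eta|>1$. Then $[a]$ has the sign of $\sin(\pi a/p)$. We no longer assume that $q$ is a root of unity, and modules carry no grading or divided powers. On the unit circle the involution of $U_q({\rm u}_{n,r})$ is (see \cite{St})
\[
k_j^*=k_j^{-1},\qquad e_n^*=-f_n,\qquad e_i^*=f_i\quad(i\ne n).
\]
A $*$-representation is a $U$-module with a positive definite inner product for which these relations hold. As in \cite[Proposition 6]{GIK}, changing the signs of $f_n$ and of $k_{n+1},\dots,k_N$ gives $e_i^*=f_i$ for all $i$. We make this change in Lemma 4 and in the proof of Theorem 3.

The Casimir element $\Omega_i=(q-q^{-1})^2f_ie_i+q\kappa_i+q^{-1}\kappa_i^{-1}$ is then symmetric. If $|i-j|=1$ and $z$ is $e_j$ or $f_j$, then
\begin{equation}\label{quad}
\Omega_i^2z-[2]\,\Omega_iz\,\Omega_i+z\,\Omega_i^2+(q-q^{-1})^2z=0 .
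\end{equation}
Indeed, over $\C(v)$ this holds on all finite dimensional modules, because $z$ changes the spin by $1/2$. So it holds in the algebra, and it specializes to $U$.

\begin{lemma}
Let $|i-j|=1$, and let a $*$-representation be spanned by common eigenvectors of $\Omega_i$ and $\kappa_i$. Write $\kappa_i=q^{h_i}$, with the eigenvalues of $h_i$ in $(-p,p]$. Then $[h_i,e_j]=-e_j$ and $[h_i,e_i]=2e_i$, and the eigenspace $h_i=p$ is killed by $e_i,f_i,e_j,f_j$.
\end{lemma}

\begin{proof}
We drop the index $i$. Say that a common eigenvector $\xi$ has type $(a,b)$ if on it $\kappa=q^{a-b}$ and $\Omega=q^{a+b+1}+q^{-a-b-1}$. Then $e\xi$ has type $(a+1,b-1)$, and
\begin{equation}\label{norm}
\|e\xi\|^2=[a+1][b]\,\|\xi\|^2,\qquad \|f\xi\|^2=[a][b+1]\,\|\xi\|^2 .
\end{equation}
Let $\xi,\xi'$ be common eigenvectors with $(e_j\xi,\xi')\ne0$. By \eqref{quad} their real $\Omega$-eigenvalues lie on the ellipse parametrized by $(2\cos t\eta,\,2\cos(t+1)\eta)$. So they have types $(a,b)$ and $(a,b+1)$ with real $a,b$.

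Suppose that $[b+1]=0$. Then $f\xi=0$ and $e\xi'=0$. Since $f$ commutes with $e_j$, it kills the nonzero component of $e_j\xi$ in the eigenspace of $\xi'$. By \eqref{norm}, $f\xi'=0$. In the same way, using $f_j\xi'$, we get $e\xi=0$. Then $\kappa^2=1$ on both vectors, contradicting $q^2\ne1$.

We may therefore add a multiple of $(p,p)$ to $(a,b)$ so that $0<b+1<p$. The norms of $f\xi$ and $e\xi'$ give $[a]\ge0$ and $[a+1]\ge0$. Changing $a$ by a multiple of $2p$, we have $0\le a\le p-1$. Both $a-b$ and $a-b-1$ now lie in $(-p,p)$, so they are the eigenvalues of $h$ on $\xi$ and $\xi'$. This proves the assertions about $e_j$ and $f_j$.

If $e\xi'\ne0$, then $a+1<p$, and $[a+1][b]\ge0$ gives $b\ge0$. Hence $(a-b-1)+2<p$. If $e\xi\ne0$, then $a+1<p$ and $b>0$. In this case $e\xi'\ne0$, and the norm of $e^2\xi'$ gives $[a+2]\ge0$. So $a+2\le p$ and $(a-b)+2<p$.

Thus, if a common eigenvector $\zeta$ is not killed by both $e_j$ and $f_j$, and $e\zeta\ne0$, then $e$ raises its $h$-eigenvalue by exactly $2$ inside $(-p,p)$. The symmetry $e\leftrightarrow f$, $k\mapsto k^{-1}$ gives the corresponding statement for $f$. Finally, let $\zeta$ be any common eigenvector with $e\zeta\ne0$. The operators $e_j,f_j$ cannot kill both $\zeta$ and $e\zeta$, since $\kappa_j^2$ would equal $1$ on both. As $fe\zeta$ is a nonzero multiple of $\zeta$, one of the two statements applies.
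\end{proof}

\begin{theorem}
Let $|q|=1$, $q\ne\pm1$ and $N\ge3$. Let $V$ be a $*$-representation of $U_q({\rm u}_{n,r})$ which is either

{\rm(a)} algebraically irreducible and locally finite under $U(\fk)$, or

{\rm(b)} an irreducible representation by bounded operators on a Hilbert space.

\noindent Then $V$ is a finite dimensional highest weight module. If $q\ne\pm{\rm i}$ and $\dim V>1$, then on the highest vector $\kappa_n=-q^{\lambda_n}$ and $\kappa_i=q^{\lambda_i}$ for $i\ne n$, where the $\lambda_i$ are nonnegative integers with $\lambda_1+\dots+\lambda_{N-1}<p$. In particular, for $q\ne\pm{\rm i}$ there are finitely many such $V$, up to multiplying all $k_j$ by one scalar.
\end{theorem}

\begin{proof}
In both cases the centre of $U$ acts by scalars. We first show that Lemma 4 applies for every $i$. If $q$ is a root of unity, then $U$ is finite over its centre, so $V$ is finite dimensional and this is clear.

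Let $q$ not be a root of unity. In any $*$-representation, the span $V_0$ of the common eigenvectors of $\Omega_1,\kappa_1$ is a submodule by \eqref{quad}. Lemma 4 shows that $e_2$ and $f_2$ are nilpotent on $V_0$. The quotient of $U_q({\rm sl}_2)$ by powers of $e$ and $f$ is finite dimensional \cite[Ch.~2]{J}. So the commuting normal operators $\Omega_2,\kappa_2$ are diagonalizable on $V_0$, with finitely many eigenvalues. Repeating the argument for adjacent indices, we get the same for every index, including $1$.

In case (a) we have $V_0\ne0$, because $n\ge2$, and hence $V_0=V$. In case (b), apply the argument to a Hilbert space ultrapower of $V$. There every point of the joint spectrum of $\Omega_1,\kappa_1$ is a joint eigenvalue. The joint spectrum is therefore finite, and again $V_0=V$.

The $h_i$ now commute and have bounded eigenvalues, and $[h_i,e_j]=(\alpha_i,\alpha_j)e_j$. So there is a common eigenvector $\xi$ of the $k_j$ killed by all $e_i$, and $U\xi$ is finite dimensional. Hence $V=U\xi$. The eigenspace $h_i=p$ is a submodule killed by $e_i,f_i$. If it equals $V$, then $\kappa_i$ is a scalar, which forces the adjacent $e_j,f_j$ to vanish, and inductively $\dim V=1$. Assume that $\dim V>1$, so that all eigenvalues of the $h_i$ lie in $(-p,p)$.

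Let $\zeta\ne0$ satisfy $e_i\zeta=0$ and $h_i\zeta=\lambda\zeta$. Let $d$ be least with $f_i^d\zeta=0$. We have $\|f_i^m\zeta\|^2=[m][\lambda-m+1]\,\|f_i^{m-1}\zeta\|^2$. Both $\lambda$ and $\lambda-2(d-1)$ lie in $(-p,p)$, so $d<p+1$ and $|\lambda-d+1|<p$. Taking $m=d$ and $m=d-1$, we find that
\begin{equation}\label{alt}
\lambda=d-1,\qquad\mbox{or else}\qquad \lambda\notin\Z,\quad d=p,\quad \lambda>p-2 .
\end{equation}
If $q\ne\pm{\rm i}$, the second case requires $p\ge3$, and hence $\lambda>1$.

Let $q\ne\pm{\rm i}$ and $h_i\xi=\lambda_i\xi$. Suppose that some $\lambda_i\notin\Z$, and take $j$ adjacent to $i$. The vectors $f_i^m\xi$ with $m<p$ are nonzero and killed by $e_j$, and their $h_j$-eigenvalues are $\lambda_j+m<p$. Thus $\lambda_j<1$, and so $\lambda_j=0$. By \eqref{alt}, $\zeta=f_j^{p-1}f_i^{p-1}\xi\ne0$ while $f_j^{p-1}f_i^{p-2}\xi=0$. Hence $e_i\zeta=0$. But the $h_i$-eigenvalue of $\zeta$ is the noninteger $\lambda_i-p+1<1$, a contradiction.

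So all $\lambda_i$ are nonnegative integers. By \eqref{alt}, the vector $f_{N-2}^{\lambda_1+\dots+\lambda_{N-2}}\cdots f_2^{\lambda_1+\lambda_2}f_1^{\lambda_1}\xi$ is nonzero. Its $h_{N-1}$-eigenvalue is $\sum_i\lambda_i$, which is therefore less than $p$.
\end{proof}

The condition $N\ge3$ is necessary. For $N=2$, the modules $D(c,\bar c+1)$ with $2\,{\rm Re}\,c\in\Z$ and $c$ not real give bounded $*$-representations without highest vectors. In the other direction, Steinacker \cite{St} proved at roots of unity that all the weights of Theorem 3 with $\sum_i\lambda_i+N-2\le p$ do occur.

\end{document}
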